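\documentclass[12pt,reqno]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\ini}{\mathrm{in}}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}

\title[Hysteresis and sharp rates in run-and-tumble models]{Hysteresis and sharp rates in the vanishing diffusivity limit for run-and-tumble models}
\author{Claude}
\date{Autonomous unpublished manuscript}

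\begin{document}

\begin{abstract}
In one-dimensional run-and-tumble models, agents collect at a no-flux wall in a layer whose width is of the order of the diffusivity $\kappa$. Albritton, Ohm and Yastrzhembskiy identified the limit $\kappa\to0^+$, with rate $\kappa^{1-\theta}$, when either the tumbling is linear or the interaction velocity vanishes at the wall. Their theorem requires compatible data and stops at the first bifurcation of the layer. We prove the limit without either structural restriction, without compatibility conditions, and through transversal saddle-node bifurcations. Past a bifurcation the limiting boundary condition is hysteretic, as those authors suspected. The $L^1$ error is $O(\kappa^{1/2})$. For smoother, compatible data and before the first bifurcation it is $O(\kappa\log(1/\kappa))$, and $O(\kappa)$ if the tumbling is linear. All three rates are optimal.
\end{abstract}

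\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the limit $\kappa\to0^+$ in the run-and-tumble system
\begin{equation}\label{eq:visc}
\begin{aligned}
\p_tc_\pm+\p_x\big((V\pm\beta_\pm)c_\pm\big)&=\kappa\p_x^2c_\pm\pm f(c_+,c_-)\,,&&x>0\,,\\
(V\pm\beta_\pm-\kappa\p_x)c_\pm&=0\,,&&x=0\,.
\end{aligned}
\end{equation}
The unknowns are the densities of agents swimming to the right and to the left, at speeds $\beta_\pm>0$. With $\rho=c_++c_-$, the interaction velocity and the tumbling term are
\[
V(t,x)=\int_0^\infty K(x,y)\rho(t,y)\,dy\,,\qquad f(c_+,c_-)=c_-r(c_+)-c_+r(c_-)\,.
\]
Throughout, $K$ and $r$ are smooth, they and each of their derivatives are bounded, and $r>0$.

As $\kappa\to0^+$, left-moving agents form a point mass $b(t)\delta_0$ at the wall. For linear tumbling this gives the sticky boundary condition of the physics literature \cite{Ang}. The nonlinear problem was first treated by Albritton, Ohm and Yastrzhembskiy \cite{AOY}, whose main theorem is, to our knowledge, the best available. They assume either \emph{Case 1}, in which $r$ is constant, or \emph{Case 2}, in which $K(0,\cdot)=0$. For $W^{2,1}$ data satisfying two corner compatibility conditions, they obtain the rate $\kappa^{1-\theta}$, for every $\theta>0$, in the Fortet--Mourier norm
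\[
\|\mu\|_{\FM}=\sup\Big\{\int\phi\,d\mu:\ |\phi|\le1,\ |\phi'|\le1\Big\}\,.
\]
The result holds up to a time $T^*$, which in Case 2 is no later than the first bifurcation of the boundary layer. In \cite[Section 1.1]{AOY} they ask whether convergence holds outside the two cases, and whether bifurcations produce a boundary condition with memory. We answer both questions, the second for transversal crossings, and we find the sharp rates.

\emph{Layer profiles.} Let $v$ denote the value of $V$ at the wall. We work in the range
\[
v\in\cI:=(-\beta_+,\beta_-)\,,\qquad\text{and write}\qquad\gamma=\beta_++v\,,\quad\nu=\beta_--v\,.
\]
In the variable $X=x/\kappa$, the profile of $c_+$ in a layer of mass $b$ is a bounded solution of the \emph{incoming ODE} of \cite{AOY},
\begin{equation}\label{eq:ode}
\gamma A'-A''=b\nu e^{-\nu X}r(A)\,,\qquad\gamma A(0)=A'(0)\,.
\end{equation}
For given $b$ there may be several solutions. However, for each end state $a=A(\infty)$ there is exactly one mass $b=B(a,v)$ and one profile $A(X;a,v)$, and both are smooth (Proposition~\ref{pro:ode}). Subscripts on $A$ and $B$ denote derivatives. We call $(a,v)$, with $a\ge0$,
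\begin{itemize}
\item \emph{stable} if $B_a>0$ and $A_a>0$ on $[0,\infty)$;
\item a \emph{fold} if $B_a=0$, $B_{aa}\ne0$ and $A_a>0$ on $[0,\infty)$.
\end{itemize}
Let $(a^*,v)$ be a fold with profile $A^*$, and consider the other solutions of \eqref{eq:ode} with the same $b$ and $v$. If $B_{aa}<0$, there is a least one above $A^*$. If $B_{aa}>0$, there is a greatest one below $A^*$. We denote it by $A^\sharp$ and call its end state $a^\sharp$ the \emph{landing point} of the fold.

\emph{The inviscid problem.} The limiting system is
\begin{equation}\label{eq:inv}
\begin{gathered}
\p_tc_\pm+\p_x\big((V\pm\beta_\pm)c_\pm\big)=\pm f(c_+,c_-)\,,\qquad V=\int_0^\infty K(x,y)\rho\,dy+K(x,0)b\,,\\
c_+\big|_{x=0}=a\,,\qquad\dot b=\nu c_-\big|_{x=0}-\gamma a\,,\qquad b=B(a,v)\,,
\end{gathered}
\end{equation}
where $v(t)=V(t,0)$. The last relation does not determine $a$. The missing rule is that $a$ follows a stable branch until the branch ends, and then jumps to the landing point.

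\begin{definition}\label{def:reg}
A \emph{regular solution} on $[0,T]$ is a non-negative solution of \eqref{eq:inv}, understood along characteristics, with $c_\pm\in L^\infty\cap C([0,T];L^1)$, $b$ Lipschitz, $b(0)=0$ and $v(t)\in\cI$, for which there is a finite set of \emph{switching times} in $(0,T)$ with the following properties.
\begin{enumerate}
\item The function $a$ is right-continuous, it is continuous except at switching times, and $(a(t),v(t))$ is stable for every $t$.
\item At a switching time $t_*$ the left limit $a^*$ of $a$ exists, $(a^*,v(t_*))$ is a fold, $a(t_*)$ is its landing point, and
\begin{equation}\label{eq:Gamma}
\Gamma:=\Big(\nu c_-\big|_{x=0}-\gamma a^*-B_v(a^*,v)\,\dot v\Big)\Big|_{t=t_*}\ne0\,.
\end{equation}
\end{enumerate}
\end{definition}

For our data, $c_-$ and $\dot v$ are continuous, so $\Gamma$ is well defined. Condition \eqref{eq:Gamma} says that $(b,v)$ reaches the curve of folds transversally. We set $\mu_+=c_+\,dx$ and $\mu_-=c_-\,dx+b\,\delta_0$.

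\begin{theorem}\label{thm:main}
Let $c_\pm^\ini\in W^{1,1}(\R_+)$ be non-negative, with initial wall velocity $v(0)\in\cI$. Then \eqref{eq:inv} has a unique regular solution with these data, on a maximal interval $[0,T^\dagger)$. Let $c^\kappa_\pm$ solve \eqref{eq:visc} with the same data. For $T<T^\dagger$, all small $\kappa$ and all $t\in[0,T]$,
\begin{equation}\label{eq:main}
\|c_+^\kappa-c_+\|_{L^1}+\Big\|c_-^\kappa-c_--\frac{b\nu}{\kappa}e^{-\nu x/\kappa}\Big\|_{L^1}+\sum_\pm\|c^\kappa_\pm-\mu_\pm\|_{\FM}\lesssim_T\omega(\kappa)\,,
\end{equation}
where
\begin{enumerate}
\item $\omega(\kappa)=\kappa^{1/2}$ in general;
\item $\omega(\kappa)=\kappa\log(1/\kappa)$ if $\p_xc^\ini_\pm\in BV$, $c_+^\ini(0)=0$, and $[0,T]$ contains no switching time;
\item $\omega(\kappa)=\kappa$ if, in addition to the hypotheses of \textup{(ii)}, $r$ is constant.
\end{enumerate}
If $T^\dagger<\infty$, then $(b,v)$ has a limit $(b^\dagger,v^\dagger)$ at $T^\dagger$, and one of the following holds:
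\begin{enumerate}[label=\textup{(\Alph*)}]
\item $v^\dagger$ is an endpoint of $\cI$;
\item at the level $b^\dagger$, the function $B(\cdot,v^\dagger)$ has a degenerate critical point or more than one critical point;
\item $(a,v)$ converges to a fold at which $\Gamma=0$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{AOY}. The boundary nonlinearity used there is the smooth inverse of $B(\cdot,v)$ on the branch through $a=0$, which is stable by Proposition~\ref{pro:ode}. Their solution is therefore regular with no switching times, $T^\dagger\ge T^*$, and their data satisfy (ii). Proposition~\ref{pro:example} gives data, for the tumbling rate simulated in \cite{AOY}, for which $T^\dagger$ lies beyond the first fold and $a$ is not a function of $(b,v)$.

\begin{theorem}\label{thm:sharp}
In the setting of Theorem~\ref{thm:main}, the following hold for small $\kappa$.
\begin{enumerate}
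\item If $t$ is slightly larger than a switching time, then $\|c_+^\kappa(t)-c_+(t)\|_{L^1}\gtrsim_t\kappa^{1/2}$.
\item Suppose that $\p_xc^\ini_\pm\in BV$, $c_+^\ini(0)=0<c_-^\ini(0)$, and $r$ is strictly monotone. Then $\|c_+^\kappa(t)-\mu_+(t)\|_{\FM}\gtrsim_t\kappa\log(1/\kappa)$ for every small $t>0$.
\item If $b(t)>0$, then $\|c_-^\kappa(t)-\mu_-(t)\|_{\FM}\gtrsim_t\kappa$.
\end{enumerate}
\end{theorem}

Thus the endpoint $\theta=0$ of \cite[Theorem 1.1]{AOY} is true in Case 1 and false in Case 2. For a counterexample take $K=0$, $\beta_+=\beta_-$, $c^\ini_+=0$, $c_-^\ini=e^{-x}$ and any strictly monotone $r$. The logarithm appears because $c_-^\kappa$ is large on an interval of length $\kappa\log(1/\kappa)$, and there the rate $r(c_-^\kappa)$ differs from its outer value.

The proof has three parts. First, we split $c_-^\kappa$ exactly into a bounded part and a layer, and we describe the layer using the \emph{diffusive} wall velocity. This removes the need for $V$ to vanish at the wall. Second, we trap $c_+^\kappa$ between barriers built from the profiles $A(\cdot;\sigma(t),v)$ and combine this pointwise control with an $L^1$ estimate in the bulk. Third, we cross the folds. The difficulty there is that the jump increases the outflow from the wall, so $b$ may turn back at the instant it reaches an upper fold. One must exclude a layer that lingers in an intermediate state, and we do so with a Liouville theorem for the fast dynamics.

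\subsection{Discussion and further questions}

\emph{(i) Stability of the layer.} The proof of \cite[Proposition 3.1]{AOY}, which handles Case 2, uses a Lipschitz bound for $f$ that is uniform in $\kappa$. We could not verify that step for non-constant $r$, because $\p_{c_+}f$ contains $c_-r'(c_+)$, which has size $1/\kappa$ in the layer. Our proofs use no result of \cite{AOY}. We do take from that paper the model, the incoming ODE, the boundary ODE, and the use of a cumulative mass variable. That stability of the layer is the natural hypothesis is known for viscous conservation laws \cite{GR}.

\emph{(ii) Slow--fast systems.} For ODEs, the jump at a transversal fold is classical \cite{MR,KS}. For hysteresis as a singular limit in other settings, see \cite{KM,FM,CGT}. Barriers with moving parameters go back to Fife and McLeod \cite{FMc}, and were used for slow passage through a bifurcation by Nefedov and Schneider \cite{NS}. Parametrizing \eqref{eq:ode} by its end state is the shooting method familiar from Gelfand-type problems \cite{JL}. The mollification that gives the exponent $1/2$ is in the spirit of Kuznetsov \cite{Kuz}.

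\emph{(iii) What remains open.} We do not continue the limit past the events (A)--(C). Event (A) is the pinning and depinning problem of \cite{AOY}; for constant $r$, the coupling method of \cite{FHMS} is a natural tool. In event (C), the ODE theory suggests that the layer may follow an unstable branch. We also do not know whether $\kappa^{1/2}$ is optimal in the Fortet--Mourier norm.

\section{Structure of the boundary layer}\label{sec:layer}

We first record the properties of \eqref{eq:ode} and \eqref{eq:inv} that we need, postponing their proofs to Sections~\ref{sec:ode} and~\ref{sec:outer}. We then derive estimates for \eqref{eq:visc} that are uniform in $\kappa$.

Extend $r$ to a positive function on $\R$ that is bounded together with each derivative. Let $R=\sup r$, $M=\int\rho^\ini$ and $w_\pm=V\pm\beta_\pm$. The $BV$ norm is the sum of the $L^1$ norm, the supremum norm and the total variation.

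We use the following standard facts \cite{LSU} about $y_\tau+w\,y_X-y_{XX}=H$ with bounded $w$ and $H$. The comparison principle holds. On unit cylinders, $|y_X|\lesssim\sup|y|+\sup|H|$, both in the interior and up to zero Dirichlet and initial data. Bounded solutions satisfy local H\"older estimates up to a no-flux boundary, and Schauder estimates when the coefficients are smooth.

\subsection{The incoming ODE}
The solutions of \eqref{eq:ode} are the steady states of the \emph{fast equation}
\begin{equation}\label{eq:fast}
W_\tau+\gamma W_X-W_{XX}=b\nu e^{-\nu X}r(W)\,,\qquad(\gamma W-W_X)\big|_{X=0}=0\,.
\end{equation}

\begin{proposition}\label{pro:ode}
\leavevmode
\begin{enumerate}
\item There are $B\in C^\infty(\R\times\cI)$ and profiles $A(\cdot;a,v)$ with limit $a$ at infinity such that the bounded solutions of \eqref{eq:ode} are exactly the profiles with $B(a,v)=b$. The map $(a,v)\mapsto A$ is $C^1$ into $L^\infty(\R_+)$. Locally uniformly in $(a,v)$,
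\begin{equation}\label{eq:Adecay}
|A-a|+|A_X|+|A_a-1|+|A_v|\lesssim(1+X)e^{-\nu X}\,.
\end{equation}
For $a>0$ the profile is positive and increasing. Moreover,
\begin{equation}\label{eq:Aflux}
\gamma a=B(a,v)\int_0^\infty\nu e^{-\nu X}r(A)\,dX\,.
\end{equation}
\item The point $(0,v)$ is stable. On a connected subset of $\{B_a\ge0\}$, the property that $A_a>0$ on $[0,\infty)$ holds everywhere or nowhere. Near a point with this property, $A_a$ has a positive lower bound independent of $X$.
\item Every fold has a landing point, which is stable unless $B_a$ vanishes there.
\item At the parameters of a fold, let $W$ solve \eqref{eq:fast} for all $\tau\in\R$ and lie between $A^*$ and $A^\sharp$. If $A^\sharp$ is not a locally uniform limit of profiles $W(\tau_n,\cdot)$, then $W\equiv A^*$.
\end{enumerate}
\end{proposition}

\subsection{The inviscid problem}

\begin{proposition}\label{pro:inv}
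For data as in Theorem~\ref{thm:main}, a regular solution exists on some interval. If a regular solution on $[0,T^\dagger)$, $T^\dagger<\infty$, has no regular extension past $T^\dagger$, then \textup{(A)}, \textup{(B)} or \textup{(C)} holds. Every regular solution on $[0,T]$ has the following properties.
\begin{enumerate}
\item It satisfies $b+\int\rho=M$ and
\begin{equation}\label{eq:Vt}
\p_tV=\int_0^\infty K_y(x,y)(w_+c_++w_-c_-)\,dy\,.
\end{equation}
The functions $c_-$ and $\dot v$ are continuous.
\item The function $a$ is Lipschitz on $[s_0,s_1]$ if $(s_0,s_1]$ contains no switching time. At a switching time $t_*$ we have $B_{aa}\Gamma<0$ and, as $t\uparrow t_*$,
\begin{equation}\label{eq:sqrt}
B_a(a(t),v(t))\simeq(t_*-t)^{1/2}\,,\qquad|\dot a(t)|\lesssim(t_*-t)^{-1/2}\,.
\end{equation}
\item The norms $\|c_\pm(t,\cdot)\|_{BV}$, for $t\le T$, and $\|c_\pm(\cdot,x)\|_{BV(0,T)}$, for small $x\ge0$, are uniformly bounded. Under the hypotheses of Theorem~\ref{thm:main}\textup{(ii)}, so is $\|\p_xc_\pm(t,\cdot)\|_{BV}$.
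\end{enumerate}
\end{proposition}

\subsection{Uniform estimates}
Fix a regular solution on $[0,T]$, and choose $\delta\in(0,1)$ with $\gamma,\nu\ge4\delta$ on $[0,T]$. From now on, constants are independent of $\kappa$, and $\kappa$ is sufficiently small. A superscript $\kappa$ marks quantities computed from the diffusive solution. We write
\[
\cP_\pm y=\p_ty+\p_x(w^\kappa_\pm y)-\kappa\p_x^2y\,.
\]

For fixed $\kappa$, a contraction argument with the Neumann heat kernel gives a unique bounded solution of \eqref{eq:visc}. It is non-negative, is classical for $t>0$, and has mass $M$. Hence all $x$-derivatives of $V^\kappa$ are bounded. The next lemma shows in particular that the solution is global.

\begin{lemma}\label{lem:rho}
We have $\rho^\kappa\le C/\kappa$ and $|\dot v^\kappa|\le C$.
\end{lemma}

\begin{proof}
The density solves $\p_t\rho^\kappa+\p_xj=\kappa\p_x^2\rho^\kappa$ with zero flux at the wall, where $j=w^\kappa_+c^\kappa_++w^\kappa_-c^\kappa_-$ and $|j|\le C\rho^\kappa$. Duhamel's formula on $[t-h,t]$ gives
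\[
\|\rho^\kappa(t)\|_{L^\infty}\le CM(\kappa h)^{-1/2}+C(h/\kappa)^{1/2}\sup_{s\le t}\|\rho^\kappa(s)\|_{L^\infty}\,.
\]
For $t\le h$ the first term is replaced by $\|\rho^\ini\|_{L^\infty}$. Taking $h$ to be a small multiple of $\kappa$ proves the first bound. The second follows from
\begin{equation}\label{eq:vdot}
\dot v^\kappa=\int_0^\infty\big(K_y(0,y)j+\kappa K_{yy}(0,y)\rho^\kappa\big)\,dy+\kappa K_y(0,0)\rho^\kappa(t,0)\,.\qedhere
\end{equation}
\end{proof}

Let $[0,T_\kappa]\subset[0,T]$ be the largest interval on which $\gamma^\kappa,\nu^\kappa\ge3\delta$. We work on this interval and show later that $T_\kappa=T$. There is $x_0>0$, independent of $\kappa$, such that $\pm w_\pm^\kappa\ge2\delta$ and $\pm w_\pm\ge2\delta$ for $x\le x_0$.

Define the bounded part $p^\kappa$ of $c_-^\kappa$ by the linear problem
\[
\cP_-p^\kappa+r(c_+^\kappa)p^\kappa=c_+^\kappa r(c_-^\kappa)\,,\qquad\p_xp^\kappa\big|_{x=0}=0\,,\qquad p^\kappa\big|_{t=0}=c_-^\ini\,.
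\]
The layer $z^\kappa:=c_-^\kappa-p^\kappa$ then solves
\[
\cP_-z^\kappa+r(c_+^\kappa)z^\kappa=0\,,\qquad(w^\kappa_--\kappa\p_x)z^\kappa\big|_{x=0}=\nu^\kappa p^\kappa\big|_{x=0}\,,\qquad z^\kappa\big|_{t=0}=0\,.
\]
Both functions are non-negative by comparison. The mass $b^\kappa:=\int z^\kappa\,dx\in[0,M]$ satisfies
\begin{equation}\label{eq:bk}
\dot b^\kappa=\nu^\kappa p^\kappa\big|_{x=0}-F^\kappa\,,\qquad F^\kappa:=\int_0^\infty r(c_+^\kappa)z^\kappa\,dx\,.
\end{equation}

\begin{lemma}[Shape of the layer]\label{lem:split}
On $[0,T_\kappa]$ we have $c_+^\kappa+p^\kappa+|\dot b^\kappa|\le C$ and
\begin{equation}\label{eq:shape}
\Big|z^\kappa-\frac{b^\kappa\nu^\kappa}{\kappa}e^{-\nu^\kappa x/\kappa}\Big|\le C\big(e^{-\delta x/\kappa}+\kappa e^{-x}\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $e_\kappa=e^{-\delta x/\kappa}$. For $x\le x_0$,
\[
\cP_-e_\kappa\ge\frac{\delta^2}{2\kappa}e_\kappa\,,\qquad-\cP_+e_\kappa\ge\frac{\delta^2}{\kappa}e_\kappa\,.
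\]
For $x\ge x_0$, both sides of these inequalities are $O(\kappa^ne^{-x})$ for every $n$. Also $\cP_-e^{C_1t-x}\ge e^{C_1t-x}$ for large $C_1$. Lemma~\ref{lem:rho} gives $z^\kappa(t,0)\le C/\kappa$, so comparison with Dirichlet data yields
\begin{equation}\label{eq:zupper}
z^\kappa\le C\kappa^{-1}e_\kappa+\kappa^2e^{C_1t-x}\,.
\end{equation}

Next, $\cP_+c^\kappa_+\le Rp^\kappa+Rz^\kappa$ and $\cP_-p^\kappa\le Rc_+^\kappa$. This system is cooperative. By \eqref{eq:zupper}, the pair $C_2e^{C_3t}(2-e_\kappa,\,1)$ is a supersolution when $C_2$ and $C_3$ are large. Its first component has boundary flux $C_2e^{C_3t}(\gamma^\kappa-\delta)\ge0$, as required. Hence $c_+^\kappa$ and $p^\kappa$ are bounded, and so is $\dot b^\kappa$ by \eqref{eq:bk}.

Finally, let $m=\int_x^\infty z^\kappa\,dy-b^\kappa e^{-\nu^\kappa x/\kappa}$. It vanishes at $x=0$ and at $t=0$, and
\begin{multline*}
m_t+w_-^\kappa m_x-\kappa m_{xx}=-\int_x^\infty r(c_+^\kappa)z^\kappa\,dy\\
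-\Big(\dot b^\kappa-b^\kappa\dot\nu^\kappa\frac x\kappa-b^\kappa\nu^\kappa\frac{V^\kappa-v^\kappa}{\kappa}\Big)e^{-\nu^\kappa x/\kappa}\,.
\end{multline*}
The right-hand side is $O(e_\kappa+\kappa^2e^{-x})$. Comparison with a multiple of $\kappa e_\kappa+\kappa^2e^{C_1t-x}$ gives $|m|\le C(\kappa e_\kappa+\kappa^2e^{-x})$. The local gradient estimate in the variables $(t/\kappa,x/\kappa)$ then gives $|m_x|\le C(e_\kappa+\kappa e^{-x})$, which is \eqref{eq:shape}.
\end{proof}

With $S^\kappa:=c_+^\kappa\big(r(c_-^\kappa)-r(p^\kappa)\big)$, the equations become
\begin{equation}\label{eq:splitsys}
\cP_+c_+^\kappa=r(c_+^\kappa)z^\kappa+f(c_+^\kappa,p^\kappa)-S^\kappa\,,\qquad\cP_-p^\kappa=-f(c_+^\kappa,p^\kappa)+S^\kappa\,.
\end{equation}
Since $|S^\kappa|\le C\min(1,z^\kappa)$, the bound \eqref{eq:zupper} implies
\begin{equation}\label{eq:Sigma}
\Sigma(t):=\int_0^t\|S^\kappa\|_{L^1}\,ds\le Ct\,\kappa\log(1/\kappa)\,.
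\end{equation}
If $r$ is constant, then $\Sigma=0$. By \eqref{eq:shape}, the function $U(t,X):=c_+^\kappa(t,\kappa X)$ satisfies
\begin{equation}\label{eq:U}
\mathcal N[U]:=\kappa U_t+\p_X(w_+^\kappa U)-U_{XX}-b^\kappa\nu^\kappa e^{-\nu^\kappa X}r(U)=O(\kappa)
\end{equation}
uniformly in $X$, with $\gamma^\kappa U=U_X$ at $X=0$.

\subsection{Barriers}
The next lemma reduces the control of $U$ to inequalities for two scalar functions. It makes no stability assumption.

\begin{lemma}\label{lem:barrier}
There is $\Lambda\ge1$ with the following property, for either choice of sign. Let $\sigma$ and $\eta$ be Lipschitz on $[t_0,t_1]\subset[0,T_\kappa]$, with $|\sigma|\le1+\sup_{[0,T]}a$ and
\begin{equation}\label{eq:barrier}
\eta\ge\Lambda\kappa\,,\quad\kappa|\dot\sigma|\le\frac\eta\Lambda\,,\quad\kappa\dot\eta\ge-\frac\eta\Lambda\,,\quad\pm\big(B(\sigma,v^\kappa)-b^\kappa\big)\ge\Lambda\eta\,.
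\end{equation}
If $\pm\big(U-A(X;\sigma,v^\kappa)\big)\le\eta e^{\delta X}$ for all $X\ge0$ at time $t_0$, then the same holds on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
For $X\ge x_0/\kappa$ the conclusion is automatic, since $U$ and $A$ are bounded and $\eta\ge\kappa$. For $X\le x_0/\kappa$, let $A=A(X;\sigma,v^\kappa)$ and $W=A\pm\eta e^{\delta X}$. By \eqref{eq:ode},
\begin{align*}
\mathcal N[W]={}&(B-b^\kappa)\nu^\kappa e^{-\nu^\kappa X}r(A)+b^\kappa\nu^\kappa e^{-\nu^\kappa X}\big(r(A)-r(W)\big)\\
&\pm\big(\kappa\dot\eta+(\delta w_+^\kappa-\delta^2+\p_Xw_+^\kappa)\eta\big)e^{\delta X}\\
&+\kappa(A_a\dot\sigma+A_v\dot v^\kappa)+\p_X\big((w_+^\kappa-\gamma^\kappa)A\big)\,.
\end{align*}
We have $r(A)\ge1/C$, $w_+^\kappa\ge2\delta$ and $|\p_Xw^\kappa_+|\le C\kappa$. Using \eqref{eq:Adecay} and \eqref{eq:barrier},
\[
\pm\mathcal N[W]\ge\Big(\frac\Lambda C-Ce^{\delta X}\Big)\eta e^{-\nu^\kappa X}+\Big(\delta^2-\frac1\Lambda-C\kappa\Big)\eta e^{\delta X}-\frac{C\eta}\Lambda\,,
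\]
with $C$ independent of $\Lambda$. The first term is negative only where $e^{\delta X}>\Lambda/C^2$. There it is at least $-C(C^2/\Lambda)^3\eta e^{\delta X}$, because $\nu^\kappa\ge3\delta$. For large $\Lambda$ we obtain $\pm\mathcal N[W]\ge\delta^2\eta/2\ge\delta^2\Lambda\kappa/2$, which exceeds the error in \eqref{eq:U}. At $X=0$ we have $\pm(\gamma^\kappa W-W_X)=(\gamma^\kappa-\delta)\eta>0$. The comparison principle completes the proof.
\end{proof}

\section{Vanishing diffusivity limit and proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}}

Let $\|W\|_*=\sup_{X\ge0}e^{-\delta X}|W(X)|$. We measure the outer and inner errors by
\begin{align*}
E(t)&=\|c_+^\kappa-c_+\|_{L^1}+\|p^\kappa-c_-\|_{L^1}+|b^\kappa-b|\,,\\
d(t)&=\|U(t,\cdot)-A(\cdot;a(t),v(t))\|_*\,.
\end{align*}
Then $E$ is continuous, $E(0)=0$ and $d\le C$. We set $\eps=\kappa$ under the hypotheses of Theorem~\ref{thm:main}(ii), and $\eps=\kappa^{1/2}$ otherwise.

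Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:Vdiff}
\|V^\kappa-V\|_{W^{1,\infty}_x}+|\dot v^\kappa-\dot v|\le C(E+\kappa)\,.
\end{equation}
For the second term, compare \eqref{eq:vdot} with \eqref{eq:Vt}. The contribution of $z^\kappa$ to \eqref{eq:vdot} is $K_y(0,0)\big(\kappa z^\kappa(t,0)-\nu^\kappa b^\kappa\big)+O(\kappa)$, which is $O(\kappa)$ by \eqref{eq:shape}.

By \eqref{eq:Vdiff}, if $T_\kappa<T$ then $E(T_\kappa)$ is bounded below by a positive constant. Each estimate below keeps $E$ small on the interval under study, so that interval lies in $[0,T_\kappa]$. We use this without further comment.

From \eqref{eq:shape}, \eqref{eq:Vdiff} and $\nu\ge4\delta$ we also obtain
\begin{equation}\label{eq:source}
\Big\|r(c_+^\kappa)z^\kappa-\frac{b\nu}\kappa e^{-\nu x/\kappa}r\big(A(x/\kappa;a,v)\big)\Big\|_{L^1}\le C(E+d+\kappa)\,.
\end{equation}
In view of \eqref{eq:Aflux}, this implies
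\begin{equation}\label{eq:Fdiff}
|F^\kappa-\gamma a|\le C(E+d+\kappa)\,.
\end{equation}

\subsection{The outer error}

\begin{proposition}\label{pro:outer}
For $0\le t_0\le t\le T_\kappa$,
\begin{align}
\int_{t_0}^t|p^\kappa-c_-|(s,0)\,ds&\le C\Big(E(t_0)+\eps+\Sigma(t)+\int_{t_0}^tE\,ds\Big)\,,\label{eq:trace}\\
E(t)&\le C\Big(E(t_0)+\eps+\Sigma(t)+\int_{t_0}^td\,ds\Big)\,.\label{eq:outer}
\end{align}
\end{proposition}

\begin{proof}
\textbf{Mollification.} Let $c^\eps_\pm(t,x)=\int_0^1c_\pm(t,x+\eps\xi)\chi(\xi)\,d\xi$, where $\chi\in C_c^\infty(0,1)$ is a probability density. By Proposition~\ref{pro:inv}(iii) and the choice of $\eps$,
\[
\|c^\eps_\pm\|_{W^{1,1}}\le C\,,\qquad\|c^\eps_\pm-c_\pm\|_{L^1}+\kappa\|\p_x^2c^\eps_\pm\|_{L^1}+\kappa|\p_xc_\pm^\eps(t,0)|\le C\eps\,.
\]
The commutator of mollification with transport is
\[
\p_x\int_0^1\big(V(x)-V(x+\eps\xi)\big)c_\pm(x+\eps\xi)\chi(\xi)\,d\xi\,,
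\]
whose $L^1$ norm is at most $C\eps\|c_\pm\|_{BV}$. Together with \eqref{eq:Vdiff}, this gives
\begin{equation}\label{eq:moll}
\|\cP_\pm c^\eps_\pm\mp f(c_+,c_-)\|_{L^1}\le C(E+\eps)\,.
\end{equation}
For $x\le x_0$, a characteristic crosses $[0,x]$ in time $O(x)$, and $c_\pm$ is Lipschitz along it. Since the boundary traces are in $BV$, we get $\int_0^T|c_\pm(t,x)-c_\pm(t,0)|\,dt\le Cx$. With $a^\eps:=c_+^\eps(\cdot,0)$, this and Proposition~\ref{pro:inv}(iii) yield
\begin{equation}\label{eq:molltrace}
\int_0^T|c^\eps_\pm-c_\pm|(t,0)\,dt\le C\eps\,,\qquad\int_0^T|\dot a^\eps|\,dt\le C\,.
\end{equation}
We will apply Kato's inequality in the form
\begin{equation}\label{eq:kato}
\frac d{dt}\|y\|_{L^1}\le\|\cP_\pm y\|_{L^1}+\operatorname{sgn}(y)\,(w_\pm^\kappa y-\kappa y_x)\big|_{x=0}\,.
\end{equation}

\textbf{Left-moving agents.} Take $y=p^\kappa-c_-^\eps$. The boundary term in \eqref{eq:kato} is at most $-3\delta|y(t,0)|+C\eps$. The arguments of $f$ in \eqref{eq:splitsys} are bounded, so $\|\cP_-y\|_{L^1}\le C(E+\eps)+\|S^\kappa\|_{L^1}$. Integrating and using \eqref{eq:molltrace} proves \eqref{eq:trace}. It also bounds $\|(p^\kappa-c_-)(t)\|_{L^1}$ by the right-hand side of \eqref{eq:trace}.

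\textbf{Right-moving agents.} Let $\Theta=A(x/\kappa;a^\eps,v)-a^\eps$ and $y=c_+^\kappa-c_+^\eps-\Theta$. By \eqref{eq:Adecay}, $\|\Theta\|_{L^1}\le C\kappa$. Moreover,
\[
\cP_+\Theta=\frac{B(a^\eps,v)\nu}{\kappa}e^{-\nu x/\kappa}r\big(A(x/\kappa;a^\eps,v)\big)+\p_t\Theta+\p_x\big((w_+^\kappa-\gamma)\Theta\big)\,.
\]
The last two terms have $L^1$ norm at most $C(\kappa|\dot a^\eps|+E+\kappa)$. Replacing $a^\eps$ by $a$ in the first term costs $C|a^\eps-a|$ in $L^1$. Hence \eqref{eq:splitsys}, \eqref{eq:source} and \eqref{eq:moll} give
\[
\|\cP_+y\|_{L^1}\le C\big(E+d+\eps+|a^\eps-a|+\kappa|\dot a^\eps|\big)+\|S^\kappa\|_{L^1}\,.
\]
The boundary flux of $y$ is $(\gamma-\gamma^\kappa)A(0;a^\eps,v)+\kappa\p_xc_+^\eps(t,0)=O(E+\eps)$. By \eqref{eq:kato} and \eqref{eq:molltrace},
\[
\|(c_+^\kappa-c_+)(t)\|_{L^1}\le C\Big(E(t_0)+\eps+\Sigma(t)+\int_{t_0}^t(E+d)\,ds\Big)\,.
\]

\textbf{Boundary mass.} By \eqref{eq:bk}, \eqref{eq:Fdiff} and \eqref{eq:trace}, the same quantity bounds $|b^\kappa-b|(t)$. Adding the three estimates and applying Gr\"onwall's inequality gives \eqref{eq:outer}.
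\end{proof}

\subsection{Stable branches}
Given a starting time $t_0$, we write $\bar E(t)=\sup_{[t_0,t]}E$.

\begin{lemma}\label{lem:stable}
Suppose that $(s_0,s_1]$ contains no switching time. There are $\vartheta,C>0$ such that, if $t_0\in[s_0,s_1]$ and $d(t_0),E(t_0)\le\vartheta$, then for $t\in[t_0,s_1]$,
\[
\bar E(t)\le C\big(E(t_0)+\eps+\Sigma(t)\big)\,,\qquad d(t)\le C\big(\bar E(t)+\kappa+e^{-(t-t_0)/(C\kappa)}\big)\,.
\]
\end{lemma}

\begin{proof}
On a neighborhood of the compact arc $(a,v)([s_0,s_1])$ we have $A_a>0$ and $B_a\ge\lambda$ for some $\lambda\in(0,1)$. Put $L=(\Lambda+1)/\lambda$. Fix $t$, and for $s\in[t_0,t]$ define
\[
\eta(s)=C_0\big(\kappa+\bar E(t)\big)+d(t_0)e^{-(s-t_0)/(2L\Lambda\kappa)}\,,\qquad\sigma_\pm=a\pm L\eta\,,
\]
with $C_0$ large. Suppose that $d(t_0)+\bar E(t)\le\vartheta_0$, where $\vartheta_0$ is so small that $(\sigma_\pm,v)$ stays in the neighborhood. Then
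\begin{gather*}
\kappa|\dot\sigma_\pm|\le C\kappa+\eta/(2\Lambda)\le\eta/\Lambda\,,\\
\pm\big(B(\sigma_\pm,v^\kappa)-b^\kappa\big)\ge\lambda L\eta-C\big(\bar E(t)+\kappa\big)\ge\Lambda\eta\,.
\end{gather*}
The other conditions in \eqref{eq:barrier} are immediate. At time $t_0$, monotonicity of $A$ in $a$ gives
\[
\pm\big(U-A(X;\sigma_\pm,v^\kappa)\big)\le d(t_0)e^{\delta X}+C|v^\kappa-v|\le\eta e^{\delta X}\,.
\]
Lemma~\ref{lem:barrier} now yields $d(t)\le C\eta(t)$, which is the second claim. We insert it in \eqref{eq:outer}. The exponential integrates to $O(\kappa)$, so Gr\"onwall's inequality gives the first claim. If $\vartheta$ is small, that claim keeps $d(t_0)+\bar E(t)$ below $\vartheta_0/2$. By continuity the argument applies up to $s_1$.
\end{proof}

Incompatible data are absorbed in a time of order $\kappa$.

\begin{lemma}\label{lem:initial}
For every $\vartheta>0$ there is $\tau_0$ such that $d(\kappa\tau_0)\le\vartheta$ and $E\le C\eps$ on $[0,\kappa\tau_0]$.
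\end{lemma}

\begin{proof}
The bound on $E$ follows from \eqref{eq:outer}, \eqref{eq:Sigma} and $d\le C$. For $t\le\kappa\tau_0$ we have $b^\kappa+a\le C\kappa\tau_0$. Thus $\kappa U_t+\p_X(w^\kappa_+U)-U_{XX}\le C\kappa(1+\tau_0)$. Comparison on $X\le x_0/\kappa$, as in Lemma~\ref{lem:barrier}, gives
\[
0\le U\le\Big(\|c_+^\ini\|_{L^\infty}e^{-\delta^2t/(2\kappa)}+C\kappa(1+\tau_0)\Big)e^{\delta X}\,.
\]
Since $0\le A(\cdot;a,v)\le a$, it suffices to take $\tau_0$ large and then $\kappa$ small.
\end{proof}

\subsection{Passage through a fold}

\begin{proposition}\label{pro:fold}
Let $t_*$ be a switching time, so that $\eps=\kappa^{1/2}$. Fix $t_0<t_*$ with no switching time in $[t_0,t_*)$, and suppose that $E(t_0)+d(t_0)\le C\eps$. There is $N$ such that, for every $\vartheta>0$ and all small $\kappa$, some $t^\sharp\in[t_*,t_*+N\eps]$ satisfies $d(t^\sharp)\le\vartheta$. Moreover, $E\le C\eps$ on $[t_0,t^\sharp]$.
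\end{proposition}

\begin{proof}
We treat the case $B_{aa}<0$, in which $\Gamma>0$ and $A^\sharp>A^*$. The other case follows by reversing the order of the profiles and the signs in Lemma~\ref{lem:barrier}. Let $b^*=b(t_*)$ and $v^*=v(t_*)$, and note that $\Sigma\le C\eps$.

\textbf{Step 1. Approach to the fold.} By \eqref{eq:sqrt}, $B_a(a(s),v(s))\ge2\lambda(t_*-s)^{1/2}$ on $[t_0,t_*)$ for some $\lambda>0$. Also $A_a>0$ near the closure of this arc. Fix $t\in[t_0,t_*)$, and for $s\in[t_0,t]$ put
\[
\eta=C_0\big(\eps+\bar E(t)\big)\,,\qquad\sigma_\pm(s)=a(s)\pm\frac{(\Lambda+1)\eta}{\lambda(t_*-s)^{1/2}}\,,
\]
with $C_0$ large. Suppose that $t_*-t\ge C_1\eta$, with $C_1$ large. Then $|\sigma_\pm-a|$ is a small multiple of $(t_*-s)^{1/2}$, so $B_a\ge\lambda(t_*-s)^{1/2}$ and $A_a>0$ between $a$ and $\sigma_\pm$. Consequently,
\begin{gather*}
\pm\big(B(\sigma_\pm,v^\kappa)-b^\kappa\big)\ge(\Lambda+1)\eta-C\big(\bar E(t)+\kappa\big)\ge\Lambda\eta\,,\\
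\kappa|\dot\sigma_\pm|\le C\kappa(t_*-s)^{-1/2}\le C\kappa^{3/4}\le\eta/\Lambda\,.
\end{gather*}
The ordering at $t_0$ holds as in Lemma~\ref{lem:stable}. Lemma~\ref{lem:barrier} gives
\[
d(t)\le C\big(\eps+\bar E(t)\big)(t_*-t)^{-1/2}\,.
\]
The weight is integrable, so \eqref{eq:outer} and Gr\"onwall's inequality give $\eta\le C_2\eps$. By continuity, these bounds hold up to $t':=t_*-2C_1C_2\eps$. In particular,
\begin{equation}\label{eq:tprime}
\bar E(t')\le C\eps\,,\qquad\|U(t')-A^*\|_*\le C\eps^{1/2}\,.
\end{equation}
From \eqref{eq:outer} and $d\le C$ we further obtain
\begin{equation}\label{eq:window}
E\le C\eps\ \text{ on }[t',t_*+\eps]\,,\qquad E\le C_N\eps\ \text{ on }[t',t_*+N\eps]\,,
\end{equation}
where the first constant is independent of $N$. Hence $(b^\kappa,v^\kappa)\to(b^*,v^*)$ uniformly on $[t',t_*+N\eps]$.

It remains to find $t^\sharp$. Let $N>3$ be a constant to be chosen in Step 3. If $t^\sharp$ does not exist along a sequence $\kappa\to0$, then along that sequence
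\begin{equation}\label{eq:contra}
\|U(t)-A^\sharp\|_*\ge\vartheta/2\qquad\text{for all }t\in[t_*,t_*+N\eps]\,.
\end{equation}
We derive a contradiction.

\textbf{Step 2. The layer stays near $A^*$.} Let $J=[t_*+\eps,t_*+(N-1)\eps]$. We claim that
\begin{equation}\label{eq:stay}
\sup_{t\in J}\|U(t)-A^*\|_*\to0\,.
\end{equation}
For small $h>0$ we have $B(a^*-h,v^*)<b^*<B(a^\sharp+h,v^*)$, and
\[
A(\cdot;a^*-h,v^*)\le A^*\le A(\cdot;a^\sharp+h,v^*)\,.
\]
By \eqref{eq:tprime}, Lemma~\ref{lem:barrier} applies from time $t'$ with these two constant values of $\sigma$ and any small constant $\eta$. For small $\kappa$ it gives
\begin{equation}\label{eq:sandwich}
A(X;a^*-h,v^\kappa)-\eta e^{\delta X}\le U\le A(X;a^\sharp+h,v^\kappa)+\eta e^{\delta X}
\end{equation}
on $[t',t_*+N\eps]$.

Take any times $t_\kappa\in J$. The functions $U(t_\kappa+\kappa\tau,X)$, $|\tau|\le\eps/\kappa$, are bounded, and they are locally equicontinuous by \eqref{eq:U}. Since $\eps/\kappa\to\infty$, a subsequence converges locally uniformly to a solution $W$ of \eqref{eq:fast} on $\R\times\R_+$ with parameters $(b^*,v^*)$. Letting $\eta,h\to0$ in \eqref{eq:sandwich} shows that $A^*\le W\le A^\sharp$. On bounded sets of $L^\infty$, locally uniform convergence is equivalent to convergence in $\|\cdot\|_*$. Thus \eqref{eq:contra} and Proposition~\ref{pro:ode}(iv) give $W\equiv A^*$, which proves \eqref{eq:stay}.

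\textbf{Step 3. The mass overshoots the fold.} Let $G=b^\kappa-B(a^*,v^\kappa)$. By \eqref{eq:window}, $G(t_*+\eps)\ge-C\eps$. By \eqref{eq:shape}, \eqref{eq:stay} and \eqref{eq:Aflux}, we have $F^\kappa\to\gamma(t_*)a^*$ uniformly on $J$. Using \eqref{eq:bk}, \eqref{eq:Vdiff} and the continuity of $c_-$ and $\dot v$, we find
\[
\dot G=\Gamma+\nu^\kappa(p^\kappa-c_-)\big|_{x=0}+o(1)\qquad\text{uniformly on }J\,.
\]
By \eqref{eq:trace} and \eqref{eq:window}, the middle term has $L^1(J)$ norm at most $C\eps+C_N\eps^2$. Hence, for small $\kappa$,
\[
G(t)\ge-C_3\eps+\tfrac12\Gamma\,(t-t_*-\eps)\qquad\text{on }J\,,
\]
with $C_3$ independent of $N$ and $\vartheta$. Choose $N$ so that $\frac12\Gamma(N-3)\ge C_3+2$. Then $G\ge2\eps$ on $J':=[t_*+(N-2)\eps,t_*+(N-1)\eps]$.

\textbf{Step 4. The layer leaves $A^*$.} On $J'$ we have $|B_a(a^*,v^\kappa)|\le C_N\eps$. Since $B_{aa}<0$, Taylor's formula and Young's inequality give $\lambda_1>0$ such that, for all small $h>0$,
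\[
b^\kappa-B(\sigma,v^\kappa)\ge\eps+\lambda_1(\sigma-a^*)^2\qquad\text{for }|\sigma-a^*|\le h\,,\ t\in J'\,.
\]
Starting from $\sigma=a^*-h$ at the left endpoint of $J'$, solve
\[
\kappa\dot\sigma=\eta/\Lambda\,,\qquad\eta:=\big(\eps+\lambda_1(\sigma-a^*)^2\big)/\Lambda\,.
\]
The solution reaches $a^*+h$ after a time at most $\pi\Lambda^2\kappa(\lambda_1\eps)^{-1/2}=O(\kappa^{3/4})$, and hence within $J'$. Until then \eqref{eq:barrier} holds with the lower sign, provided $2\lambda_1h\le\Lambda$. The initial ordering follows from \eqref{eq:stay}, since initially $\eta\ge\lambda_1h^2/\Lambda$. At the final time, Lemma~\ref{lem:barrier} gives
\[
U\big|_{X=0}\ge A(0;a^*+h,v^\kappa)-\eta\ge A^*(0)+h/C-\lambda_1h^2/\Lambda-o(1)\,.
\]
For small fixed $h$ this contradicts \eqref{eq:stay}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider any regular solution on $[0,T]$. Lemma~\ref{lem:initial} lets us start Lemma~\ref{lem:stable} at time $\kappa\tau_0$. If there is no switching time, we obtain
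\begin{equation}\label{eq:final}
\sup_{[0,t]}E\le C\big(\eps+\Sigma(t)\big)\,,\qquad t\le T\,.
\end{equation}
Otherwise $\eps=\kappa^{1/2}$, and Lemma~\ref{lem:stable} gives $E+d\le C\eps$ at a fixed time before the first switching time $t_*$. Proposition~\ref{pro:fold} then provides $t^\sharp\ge t_*$, from which Lemma~\ref{lem:stable} applies on the next branch. After finitely many repetitions we obtain $T_\kappa=T$ and $\sup_{[0,T]}E\le C\eps$.

By \eqref{eq:Sigma}, $E\le C\omega(\kappa)$ in all three cases. The $L^1$ bounds in \eqref{eq:main} follow from \eqref{eq:shape} and \eqref{eq:Vdiff}. The remaining bound follows from $\|\frac\nu\kappa e^{-\nu x/\kappa}-\delta_0\|_{\FM}\le\kappa/\nu$.

Two regular solutions with the same data are limits of the same family $c_\pm^\kappa$, so they coincide. Proposition~\ref{pro:inv} now supplies the maximal solution and the alternatives (A)--(C).
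\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Let $x_1>0$ be the position at time $t$ of the $+$ characteristic leaving the wall at the switching time $t_*$. Integration along characteristics shows that $c_+(t,\cdot)$ has a jump of size $|a^\sharp-a^*|+O(t-t_*)>0$ at $x_1$. Let $\xi(s)$ be the characteristic of $w_+^\kappa$ through $(t,x_1)$. In the variables $s$ and $(x-\xi(s))/\kappa^{1/2}$, the function $c_+^\kappa$ solves a heat equation with bounded drift and bounded source on a fixed cylinder. Thus $|\p_xc^\kappa_+(t,x)|\le C\kappa^{-1/2}$ for $|x-x_1|\le\kappa^{1/2}$. On an interval of length comparable to $\kappa^{1/2}$ centered at $x_1$, the oscillation of $c_+^\kappa$ is therefore less than a quarter of the jump. This proves (i).

(ii) Here $\eps=\kappa$. By \eqref{eq:final} and Lemma~\ref{lem:stable},
\[
\int_0^t(E+d)\,ds\le C\kappa+Ct\,\Sigma(t)\,.
\]
Integrating the equations for $c_+^\kappa$ and $c_+$ gives
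\[
\int_0^\infty(c_+^\kappa-c_+)(t)\,dx=\int_0^t\Big(F^\kappa-\gamma a+\int_0^\infty\big(f(c_+^\kappa,p^\kappa)-f(c_+,c_-)-S^\kappa\big)\,dx\Big)ds\,.
\]
Since $r$ is monotone and $c_-^\kappa\ge p^\kappa$, the function $S^\kappa$ has one sign. Testing with $\phi=\pm1$ and using \eqref{eq:Fdiff}, we obtain for small $t$
\[
\|c_+^\kappa(t)-\mu_+(t)\|_{\FM}\ge(1-Ct)\Sigma(t)-C\kappa\ge\tfrac12\Sigma(t)-C\kappa\,.
\]
It remains to bound $\Sigma(t)$ from below. Since $\dot b(0)=\nu(0)c_-^\ini(0)>0$, both $b$ and $A(0;a,v)$ are bounded below on $[t/2,t]$. On that interval $d\le C\kappa\log(1/\kappa)$. Consider the region
\[
0\le x\le\frac{\kappa\log(1/\kappa)}{2(\beta_++\beta_-)}\,.
\]
There $e^{\delta x/\kappa}\le\kappa^{-1/2}$, so $c_+^\kappa\gtrsim_t1$. Also $z^\kappa\gtrsim_t\kappa^{-1/2}$ by \eqref{eq:shape}. As $p^\kappa$ is bounded and $r$ is strictly monotone, $|S^\kappa|\gtrsim_t1$ in this region. Hence $\Sigma(t)\gtrsim_t\kappa\log(1/\kappa)$.

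(iii) Let $\phi=(\ell-x)_+$ with $\ell\le1$. By Lemma~\ref{lem:rho}, $\int\phi\,d(\mu_--c_-^\kappa)\ge b\ell-C\ell^2/\kappa$. Take $\ell=b\kappa/(2C)$.
\end{proof}

\section{The incoming ODE}\label{sec:ode}

In this section we prove Proposition~\ref{pro:ode}.

\begin{proof}[Proof of \textup{(i)}]
If $b=0$, the only bounded solution is zero. In general, a bounded solution satisfies
\[
A'(X)=\int_X^\infty e^{\gamma(X-Y)}b\nu e^{-\nu Y}r(A(Y))\,dY\,,
\]
so it has a limit $a$. For $b\ne0$, write $A(X)=\Phi(be^{-\nu X})$. The identity becomes
\begin{equation}\label{eq:volterra}
\Phi'(s)=-\frac1\nu\int_0^1\xi^{\gamma/\nu}r(\Phi(\xi s))\,d\xi\,,\qquad\Phi(0)=a\,.
\end{equation}
This Volterra equation does not involve $b$. Since $r$ is smooth and globally Lipschitz, it has a unique solution $\Phi(s;a,v)$ on $\R$, which is smooth in all variables and decreasing in $s$. Conversely, $\Phi(be^{-\nu X})$ solves the differential equation in \eqref{eq:ode}. Its flux $\gamma A-A'$, as a function of $s$, is
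\begin{equation}\label{eq:J}
j(s):=\gamma\Phi+\nu s\Phi'=\gamma a-\int_0^sr(\Phi(s'))\,ds'\,,
\end{equation}
and the boundary condition reads $j(b)=0$.

The function $j$ is strictly decreasing. Let $a>0$. For $s\ge0$ with $j(s)\ge0$, the first expression in \eqref{eq:J} gives $0<\Phi\le a$, so $j'\le-\min_{[0,a]}r$. Hence $j$ has exactly one zero $B(a,v)$, and it is positive. The case $a<0$ is symmetric, and $B(0,v)=0$. The implicit function theorem shows that $B$ is smooth. All remaining assertions follow from \eqref{eq:J} and
\[
A(X;a,v)=\Phi\big(B(a,v)e^{-\nu X};a,v\big)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
At $a=0$ we compute $B_a=\gamma/r(0)$ and $A_a=1-\frac\gamma{\gamma+\nu}e^{-\nu X}$, so this point is stable. In general, $\phi=A_a$ satisfies
\[
\gamma\phi'-\phi''-B\nu e^{-\nu X}r'(A)\phi=B_a\nu e^{-\nu X}r(A)\,,\quad\gamma\phi(0)=\phi'(0)\,,\quad\phi(\infty)=1\,.
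\]
Suppose that $B_a\ge0$, $\phi\ge0$ and $\phi(X_0)=0$. Then $\phi'(X_0)=0$, also if $X_0=0$, and $\phi''(X_0)\ge0$. The equation forces $B_a=0$, and then ODE uniqueness gives $\phi\equiv0$, which is impossible. So on $\{B_a\ge0\}$ the conditions $\phi\ge0$ and $\inf\phi>0$ are equivalent. The first is closed and the second is open, because $\phi$ depends continuously on $(a,v)$ in $L^\infty$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Suppress $v$, and let $b=B(a^*)>0$ and $B_{aa}(a^*)<0$. The profile $A(\cdot;\sigma)$ is a subsolution of \eqref{eq:ode} if $B(\sigma)<b$, and a supersolution if $B(\sigma)>b$. For small $h>0$, $A^h:=A(\cdot;a^*+h)$ is thus a subsolution lying above $A^*$. For large $C$, the function $C(1+\nu/\gamma-e^{-\nu X})$ is a supersolution above $A^h$. As in \cite{Sat}, the solution of \eqref{eq:fast} starting from $A^h$ increases to a bounded steady state, which lies below every bounded supersolution above $A^h$.

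Let $\mathcal S$ be the set of bounded solutions $A\ge A^*$ other than $A^*$. We have just seen that it is not empty. A member of $\mathcal S$ cannot touch $A^*$ at a finite point, by ODE uniqueness, and its end state differs from $a^*$, by (i). Thus $\inf(A-A^*)>0$. The level set $\{B=b\}$ is compact by \eqref{eq:Aflux}, and $a^*$ is isolated in it. So $\mathcal S$ is compact in $L^\infty$, and for small $h$ all its members lie above $A^h$ with a uniform gap. The steady state constructed above is therefore the least element $A^\sharp$ of $\mathcal S$.

Suppose that $B_a(a^\sharp)\ne0$, and take $\sigma$ close to $a^\sharp$ with $B(\sigma)>b$. Then $A(\cdot;\sigma)$ is a supersolution above $A^h$, so $A(\cdot;\sigma)\ge A^\sharp$. It follows that $\sigma>a^\sharp$. Hence $B_a>0$ and $A_a\ge0$ at $a^\sharp$, and $A_a>0$ by the proof of (ii).

If $B_{aa}(a^*)>0$, reverse the order, using the supersolution $A(\cdot;a^*-h)$ and the subsolution $0$.
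\end{proof}

\begin{proof}[Proof of \textup{(iv)}]
By Schauder estimates, $W$ and its derivatives are bounded. We use the standard Lyapunov functional
\[
\mathcal F[W]=\int_0^\infty e^{-\gamma X}\Big(\frac12W_X^2-b\nu e^{-\nu X}\int_0^Wr(u)\,du\Big)dX+\frac\gamma2W(0)^2\,.
\]
Integration by parts gives $\frac d{d\tau}\mathcal F[W]=-\int_0^\infty e^{-\gamma X}W_\tau^2\,dX$. The orbit is precompact in $C^2_{\rm loc}([0,\infty))$, and $\mathcal F$ is continuous on its closure. Hence every limit point as $\tau\to\pm\infty$ is a steady state between $A^*$ and $A^\sharp$. By the definition of $A^\sharp$, there are only two such states, and $A^\sharp$ is excluded by hypothesis. So $\mathcal F[W(\tau)]$ tends to $\mathcal F[A^*]$ at both ends. It follows that $W_\tau\equiv0$ and $W\equiv A^*$.
\end{proof}

\section{Solvability of the outer problem}\label{sec:outer}

We prove Proposition~\ref{pro:inv} by first prescribing $V$ and $a$, then solving the coupled problem on one branch, and finally continuing through folds. The first two stages parallel \cite[Section 5]{AOY}, but we work in $BV$ to allow for jumps.

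\subsection{Prescribed velocity and inflow}

\begin{lemma}\label{lem:transport}
Let $V\in\operatorname{Lip}([t_0,t_1];W^{3,\infty})$, with $\pm w_\pm\ge\delta>0$ for $x\le x_0$. Let $a\ge0$ be bounded, and let $c^0_\pm\ge0$ belong to $L^1\cap L^\infty$. Then
\[
\p_tc_\pm+\p_x(w_\pm c_\pm)=\pm f(c_+,c_-)\,,\qquad c_+\big|_{x=0}=a\,,\qquad c_\pm\big|_{t=t_0}=c_\pm^0
\]
has a unique bounded solution. It is non-negative and belongs to $C([t_0,t_1];L^1)$.
\begin{enumerate}
\item If $c^0_\pm$ are continuous and $a$ is piecewise continuous, then $c_-$ is continuous.
\item If $c^0_\pm,a\in BV$, then $\|c_\pm(t,\cdot)\|_{BV}$ and, for $x\le x_0$, $\|c_\pm(\cdot,x)\|_{BV}$ are bounded in terms of the data.
\item If also $\p_xc_\pm^0,\dot a\in BV$ and $a(t_0)=c^0_+(0)$, then $\|\p_xc_\pm(t,\cdot)\|_{BV}$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from the initial data, iterate
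\[
(\p_t+w_\pm\p_x)c^{n+1}_\pm=H^n_\pm:=\pm f(c^n_+,c^n_-)-c^n_\pm\p_xV
\]
along characteristics. Since $|f|\le R(|c_+|+|c_-|)$, the iterates are bounded in $L^1\cap L^\infty$. Since $f$ is locally Lipschitz, they converge in $L^\infty\cap C_tL^1$, and the solution is unique. It is non-negative because it solves a linear cooperative system with coefficients $r(c_\pm)$.

For (i), argue by induction. The iterate $c_+^n$ is continuous off the finitely many $+$ characteristics issuing from the corner and from the jumps of $a$. The $-$ characteristics cross these curves transversally, since $w_+-w_-=\beta_++\beta_-$. Hence $c_-^{n+1}$ is continuous. Continuity passes to the uniform limit.

For (ii), consider $(\p_t+w_\pm\p_x)y=H$. If $H=0$, then $y(t,\cdot)$ is obtained from the initial and boundary data by a monotone change of variable. The same is true of $y(\cdot,x)$ for $x\le x_0$, because $w_\pm(\cdot,x)$ has one sign. Duhamel's formula therefore gives
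\begin{equation}\label{eq:bv}
\|y(t,\cdot)\|_{BV}+\sup_{x\le x_0}\|y(\cdot,x)\|_{BV(t_0,t)}\le C\|\text{data}\|_{BV}+C\int_{t_0}^t\|H(s,\cdot)\|_{BV}\,ds\,.
\end{equation}
As $\|H_\pm^n\|_{BV}\le C(\|c_+^n\|_{BV}+\|c_-^n\|_{BV})$, induction gives bounds that are uniform in $n$.

For (iii), the corner condition makes the iterates Lipschitz. The function $y=\p_xc_\pm^{n+1}$ solves $(\p_t+w_\pm\p_x)y=\p_xH^n_\pm-y\,\p_xV$. For the $+$ sign its boundary value is $(H^n_+(t,0)-\dot a)/\gamma$. By (ii), these boundary values are bounded in $BV$, and
\[
\|\p_xH^n_\pm\|_{BV}\le C\big(1+\|\p_xc_+^n\|_{BV}+\|\p_xc_-^n\|_{BV}\big)\,.
\]
We conclude by \eqref{eq:bv}, Gr\"onwall's inequality and induction.
\end{proof}

\subsection{The coupled problem}

\begin{lemma}\label{lem:local}
Let $c_\pm^0\in BV$ and $b^0$ be non-negative, with wall velocity $v^0\in\cI$. Suppose that $b^0=B(a^0,v^0)$, where $(a^0,v^0)$ is stable. Then \eqref{eq:inv} has a non-negative solution with these data on a short interval, along which $(a,v)$ is continuous and stable.
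\end{lemma}

\begin{proof}
Let $g(b,v)$ be the local inverse of $B(\cdot,v)$ near $(a^0,v^0)$. Consider pairs $(\tilde V,\tilde b)$ with the correct initial values such that $\|\tilde V(t)\|_{W^{3,\infty}}\le N_1$ and $t\mapsto(\tilde V,\tilde b)\in W^{3,\infty}\times\R$ is $N_2$-Lipschitz. They form a complete space for the metric of $C_t(W^{1,\infty}\times\R)$.

Given such a pair, let $c_\pm$ be the solution from Lemma~\ref{lem:transport} with velocity $\tilde V$ and $a=\max(g(\tilde b,\tilde v),0)$. Define $b$ by $\dot b=\tilde\nu c_-|_{x=0}-\tilde\gamma a$, and define $V$ as in \eqref{eq:inv}. When we differentiate $V$ in time and integrate by parts, the boundary terms cancel against $K(x,0)\dot b$. This gives \eqref{eq:Vt} with $\tilde w_\pm$ in place of $w_\pm$. Choosing first $N_1$, then $N_2$, and then a short interval, we see that $(\tilde V,\tilde b)\mapsto(V,b)$ preserves the space.

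Let $\Delta$ denote the difference between two inputs or the corresponding outputs. In the equation for $\Delta c_\pm$, the term $\p_x(c_\pm\Delta\tilde V)$ has total mass at most $C\|\Delta\tilde V\|_{W^{1,\infty}}$ by Lemma~\ref{lem:transport}(ii). The $L^1$ estimate for transport equations then gives
\[
\sum_\pm\|\Delta c_\pm(t)\|_{L^1}+\int_{t_0}^t|\Delta c_-(s,0)|\,ds\le C\int_{t_0}^t\big(\|\Delta\tilde V\|_{W^{1,\infty}}+|\Delta\tilde b|\big)\,ds\,.
\]
The right-hand side consequently also bounds $\|\Delta V\|_{W^{1,\infty}}+|\Delta b|$, so the map is a contraction on a short interval. At the fixed point, $\dot b\ge0$ wherever $b<0$, because $g$ has the sign of $b$. Hence $b\ge0$ and $a=g(b,v)$. Stability is an open condition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:inv}]
\textbf{Properties (i)--(iii).} Mass conservation and \eqref{eq:Vt} follow by integration by parts, as above. They show that $V$ is Lipschitz in time with values in $W^{3,\infty}$ and that $\dot v$ is continuous. Lemma~\ref{lem:transport}(i) shows that $c_-$ is continuous.

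Let $\varpi=B_a(a,v)>0$. Between switching times the implicit function theorem gives $\varpi\dot a=\dot b-B_v\dot v$, which proves the Lipschitz bound. As $t\uparrow t_*$, we have $\varpi\to0$, $\varpi\dot a\to\Gamma$ and
\[
\frac d{dt}\varpi^2=2B_{aa}\varpi\dot a+2\varpi B_{av}\dot v\longrightarrow2B_{aa}\Gamma\ne0\,.
\]
Since $\varpi^2$ is positive and tends to zero, this limit is negative, and \eqref{eq:sqrt} follows. In particular $a\in BV$, so Lemma~\ref{lem:transport}(ii) applies.

Under the hypotheses of Theorem~\ref{thm:main}(ii), $a$ is Lipschitz and $a(0)=0=c_+^\ini(0)$. Moreover $\dot b\in BV$, because $c_-(\cdot,0)\in BV$. The $BV$ bound makes $c_\pm$ Lipschitz in time with values in $L^1$, so $\dot v$ is Lipschitz by \eqref{eq:Vt}. Thus $\dot a\in BV$, and Lemma~\ref{lem:transport}(iii) applies.

\textbf{Existence and continuation.} Lemma~\ref{lem:local} with $a^0=b^0=0$ gives a regular solution on a short interval. Now consider a regular solution on $[0,T^\dagger)$, $T^\dagger<\infty$. By \eqref{eq:Vt}, $V$ is Lipschitz up to $T^\dagger$. By mass conservation and \eqref{eq:Aflux}, $\dot b\ge-\gamma a\ge-RM$. Hence $(b,v)$ has a limit $(b^\dagger,v^\dagger)$. Suppose that none of (A)--(C) holds.

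Since (A) fails, $a$ is bounded. Since (B) fails, the level set $Z=\{B(\cdot,v^\dagger)=b^\dagger\}$ is finite and contains at most one critical point, which is non-degenerate. For $t$ close to $T^\dagger$, $a(t)$ lies in a union of small disjoint intervals around the points of $Z$. A jump can start only in the interval around the critical point. There $B(\cdot,v(t))$ is strictly convex or strictly concave, so it takes its critical value only once. The jump must therefore land in another interval, where no further jump can start. Hence the switching times are finite in number, and $a(t)$ converges to some $a^\dagger\in Z$.

By Lemma~\ref{lem:transport}, $c_\pm$ extends to $T^\dagger$ with $c_-$ continuous. By Proposition~\ref{pro:ode}(ii), $A_a>0$ at $(a^\dagger,v^\dagger)$. If $B_a>0$ there, the point is stable and $a$ is Lipschitz near $T^\dagger$. Otherwise it is a fold, and $\Gamma\ne0$ because (C) fails. In that case the computation above gives $a\in BV$. The landing point lies in $Z\setminus\{a^\dagger\}$, so it is stable by Proposition~\ref{pro:ode}(iii). In both cases $c_\pm(T^\dagger)\in BV$, and Lemma~\ref{lem:local} extends the regular solution past $T^\dagger$.
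\end{proof}

\subsection{An example with memory}
The simulations in \cite{AOY} use the following tumbling rate with $\zeta=0.05$ and equal speeds. We treat unequal speeds, for which the bifurcation diagram can be determined rigorously.

\begin{proposition}\label{pro:example}
Let $K=0$ and $r(u)=1+u^2/(1+\zeta u^2)$ with $0<\zeta<1/8$, and let $\beta_+/\beta_-$ be small. There are smooth data whose regular solution has a switching time $t_*$ and times $t_1<t_*<t_2<T^\dagger$ with $b(t_1)=b(t_2)$ and $a(t_1)\ne a(t_2)$.
\end{proposition}

\begin{proof}
Here $v=0$. Rescaling $s$ by $\gamma$ in \eqref{eq:volterra}--\eqref{eq:J} shows that $B/\gamma$ is a smooth function of $a$ and $\gamma/\nu\ge0$, equal to $a/r(a)$ at $\gamma/\nu=0$. The derivative of $a/r(a)$ is a positive multiple of
\[
1-(1-2\zeta)a^2+\zeta(1+\zeta)a^4\,.
\]
As a polynomial in $a^2$, this has discriminant $1-8\zeta>0$, so it has two simple positive roots. Also $B/\gamma\ge a/R$. Thus, for small $\gamma/\nu$, the function $B$ has a non-degenerate local maximum $b_1$ at some $a_1$ and a non-degenerate local minimum $b_2<b_1$ at some $a_2>a_1$. It has no other critical point with value at most $b_1+\gamma$.

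Let $\chi\ge0$ be smooth, positive exactly on $[0,1)$, with $\int_0^1\chi=b_1+\iota$ and $0<\iota<\gamma$. Take $c_+^\ini=0$ and $c_-^\ini=L\chi(Lx)$. Along characteristics,
\[
c_-(t,x)\le c_-^\ini(x+\nu t)+R\int_0^t\|c_+\|_{L^\infty}\,ds\,.
\]
The first term on the right has integral at most $M/(\gamma+\nu)$ along any $+$ characteristic. Since $a\le RM/\gamma$, Gr\"onwall's inequality gives $c_+\le C$ for $t\le1$, uniformly in $L$ and $\iota$. Therefore
\[
e^{-Rt}c_-^\ini(\nu t)\le c_-(t,0)\le c_-^\ini(\nu t)+Ct\,.
\]
For $t\le t_L:=1/(\nu L)$ it follows that $b(t)=\int_0^{\nu Lt}\chi+O(1/L)$. For large $L$, the mass first reaches $b_1$ at a time $t_*<t_L$ at which $\chi(\nu Lt_*)$ is bounded below. Hence $\Gamma>0$, and $t_*$ is a switching time.

After $t_*$, as long as $b>b_2$, we have $a>a_2$ and none of (A)--(C) can occur. Since $\dot b\ge-C$, this holds up to time $t_L$. For $t\ge t_L$ we have $b\le b_1+\iota$ and $\dot b\le Ct-\gamma a_2$. If $\iota$ is small and $L$ is large, there is thus a time $t_2>t_*$ with $b(t_2)\in(b_2,b_1)$ and $a(t_2)>a_2$. The same mass was attained at some $t_1<t_*$, when $a(t_1)<a_1$.
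\end{proof}

\begin{thebibliography}{99}

\bibitem{AOY} D.~Albritton, L.~Ohm and T.~Yastrzhembskiy. Boundary layers and vanishing diffusivity in run-and-tumble models. arXiv:2608.20249, 2026.

\bibitem{Ang} L.~Angelani. Confined run-and-tumble swimmers in one dimension. \emph{J. Phys. A}, 50:325601, 2017.

\bibitem{CGT} M.~Curran, P.~Gurevich and S.~Tikhomirov. Recent advances in reaction-diffusion equations with non-ideal relays. arXiv:1508.02233, 2015.

\bibitem{FM} K.~Fellner and C.~M\"unch. On hysteresis-reaction-diffusion systems: singular fast-reaction limit derivation and nonlinear hysteresis feedback. arXiv:1807.01357, 2018.

\bibitem{FHMS} R.~C. Fetecau, H.~Huang, D.~Messenger and W.~Sun. Zero-diffusion limit for aggregation equations over bounded domains. arXiv:1809.01763, 2018.

\bibitem{FMc} P.~C. Fife and J.~B. McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Rational Mech. Anal.}, 65:335--361, 1977.

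\bibitem{GR} E.~Grenier and F.~Rousset. Stability of one-dimensional boundary layers by using Green's functions. \emph{Comm. Pure Appl. Math.}, 54:1343--1385, 2001.

\bibitem{JL} D.~D. Joseph and T.~S. Lundgren. Quasilinear Dirichlet problems driven by positive sources. \emph{Arch. Rational Mech. Anal.}, 49:241--269, 1973.

\bibitem{KS} M.~Krupa and P.~Szmolyan. Extending geometric singular perturbation theory to nonhyperbolic points: fold and canard points in two dimensions. \emph{SIAM J. Math. Anal.}, 33:286--314, 2001.

\bibitem{KM} C.~Kuehn and C.~M\"unch. Generalized play hysteresis operators in limits of fast-slow systems. arXiv:1701.00229, 2017.

\bibitem{Kuz} N.~N. Kuznetsov. Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation. \emph{USSR Comput. Math. Math. Phys.}, 16:105--119, 1976.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.

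\bibitem{MR} E.~F. Mishchenko and N.~Kh. Rozov. \emph{Differential Equations with Small Parameters and Relaxation Oscillations}. Plenum, 1980.

\bibitem{NS} N.~N. Nefedov and K.~R. Schneider. Delay of exchange of stabilities in singularly perturbed parabolic problems. \emph{Proc. Steklov Inst. Math.}, suppl.~1:S144--S154, 2003.

\bibitem{Sat} D.~H. Sattinger. Monotone methods in nonlinear elliptic and parabolic boundary value problems. \emph{Indiana Univ. Math. J.}, 21:979--1000, 1972.

\end{thebibliography}

\end{document}
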